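# A HARTOGS THEOREM FOR FUNCTIONS ANALYTIC ON CIRCLES AND OTHER CURVES

Claude

*Autonomous unpublished manuscript*

**ABSTRACT** Let $f$ be an arbitrary function, not assumed to be continuous, bounded or measurable, which extends holomorphically from each unit circle with center in an open interval of length $L$. Then $f$ is holomorphic if $L>4$, and need not be if $L\le 4$. We deduce this from theorems on general real-analytic families of Jordan curves, which also cover nested circles, quadrature domains and translates of convex curves. In addition, we prove that an arbitrary function on the sphere in $\mathbb C^n$ which extends holomorphically along all complex lines comes from a holomorphic function on the ball.

## 1. Introduction and the main results

Write $\Delta$ for the open unit disc. A function $f$ *extends holomorphically from* a Jordan curve $\gamma=bD$ if $f|\gamma$ is the restriction of a function continuous on $\overline D$ and holomorphic on $D$. This says nothing about the behavior of $f$ in directions transverse to $\gamma$.

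The strip problem asks for which one-parameter families of curves this property forces $f$ to be holomorphic. The known answers assume that $f$ is continuous, or at least integrable, in two real variables. They correspond to Osgood's theorem on separate analyticity, not to that of Hartogs, and the assumption cannot simply be erased. For instance, Globevnik [G3] proved that the circles in $\overline\Delta$ centered at $0$, together with those through $-1$, test analyticity of continuous functions. Yet the function equal to $(1+z)^3/(1-|z|^2)$ on $\Delta$ and to $0$ on $b\Delta$ agrees with a polynomial on each of these circles. We show that under a simple geometric condition no assumption on $f$ is needed.

Let $I$ be an open interval. Let $\varphi(t,\zeta)$ be holomorphic near $I\times\overline\Delta$, with each $\varphi(t,\cdot)$, $t\in I$, injective near $\overline\Delta$. Put
$$D_t=\varphi(t,\Delta),\qquad \gamma_t=bD_t,\qquad Z(t,\theta)=\varphi(t,e^{i\theta}).$$
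The point $Z(t,\theta)$ is a *sliding point* of $\gamma_t$ if the Jacobian of $Z$ vanishes at $(t,\theta)$, that is, if the normal velocity of the curve is zero there. We call $\{\gamma_t\}$ an *analytic family* if each curve has only finitely many sliding points.

The nonsliding points of the curves fill an open set $\Omega$. The family has the *Hartogs property* if every function on $\bigcup\gamma_t$ which extends holomorphically from each $\gamma_t$ is holomorphic on $\Omega$. The family is a *strip* if no sliding point of $\gamma_t$ belongs to $\overline D_s$ for $s\ne t$.

**THEOREM 1.1** *The unit circles with centers in $I$ have the Hartogs property if and only if the length of $I$ exceeds $4$. More generally, a strip of circles with centers $c(t)$ and radii $r(t)$, where $|r'|<|c'|$, has the Hartogs property if and only if none of its circles meets all the others.*

For continuous functions the critical length is $2$ [T2]. In the next theorem the circles may surround one another and may cross in any pattern.

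**THEOREM 1.2** *Let $c\colon I\to\mathbb C$ and $r\colon I\to(0,\infty)$ be real-analytic, with $(c',r')$ nowhere zero. Suppose that for each $s\in I$ the function $t\mapsto|c(t)-c(s)|-r(t)-r(s)$ has a simple zero. Then the circles $|z-c(t)|=r(t)$ have the Hartogs property.*

Both results rest on a regularity theorem for arbitrary curves. Say that $\gamma_s$ and $\gamma_t$ *touch externally* at a common point if $D_s\cap D_t$ misses a neighborhood of that point. Consider the conditions

(i) each $\gamma_s$ touches some $\gamma_t$ externally at a point which is not a sliding point of $\gamma_t$;

(ii) each $\gamma_s$ passes through sliding points of at most countably many $\gamma_t$;

(iii) two of the sets $\overline D_t$ are disjoint.

All three hold for a strip in which every $\overline D_s$ is disjoint from some $\overline D_t$. To get (i), move $t$ toward $s$ until the first contact.

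**THEOREM 1.3** *Let an analytic family satisfy* (i). *Let $f$ be any function which extends holomorphically from each $\gamma_t$, and let $f_t$ be the extension. Then $f_t(z)$ is the restriction of a function $h(t,z)$ holomorphic near $\{(t,z)\colon t\in I,\ z\in D_t\}$ in $\mathbb C^2$.*

A *meromorphic integral* of the family is a function $g(t,z)$, meromorphic near $\{(t,z)\colon t\in I,\ z\in\overline D_t\}$, with the following properties. It has a pole in this set, it is holomorphic near the points with $z\in\gamma_t$, and at these points $g(t,z)=g_0(z)$, where $g_0$ is of class $C^1$ near $\bigcup\gamma_t$. For circles one takes $g=\overline{c(t)}+r(t)^2/(z-c(t))$ and $g_0=\bar z$.

**THEOREM 1.4** *An analytic family which satisfies* (i)–(iii) *and has a meromorphic integral has the Hartogs property.*

**COROLLARY 1.5** *The following families have the Hartogs property.*

(a) *Analytic families of quadrature domains satisfying* (i)–(iii). *Here $\varphi=P/Q$, where $P,Q$ are polynomials in $\zeta$ with coefficients real-analytic in $t$, and $Q\ne0$ on $I\times\overline\Delta$.*

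(b) *The translates $\gamma+t$, $t\in I$, of a real-analytic convex curve of positive curvature, if $I$ is more than twice as long as the longest horizontal chord of $\gamma$.*

On compact parameter intervals, every $\varphi$ is a limit of polynomials in $\zeta$. So the curves allowed in (a) can have any shape, up to a small perturbation.

The same tools apply in several variables. Let $\mathbb B$ be the open unit ball in $\mathbb C^n$, $n\ge2$.

**THEOREM 1.6** *Let $f$ be any function on $b\mathbb B$ which extends holomorphically from the circle $L\cap b\mathbb B$ for every complex line $L$ meeting $\mathbb B$. Then all these extensions are restrictions of one holomorphic function on $\mathbb B$.*

The strip problem for circles was solved for real-analytic functions by Agranovsky and Globevnik [AG] and, in the straight strip, by Ehrenpreis [E]. Tumanov [T1, T2] treated continuous functions on families of circles without nesting. Globevnik considered rotations [G1], translates of symmetric curves [G2] and nested circles [G3]. Lawrence [La] replaced continuity by $L^p$ conditions. Agranovsky [A] studied real-analytic functions on general families; his results are not used here. For continuous $f$, Theorem 1.6 is due to Agranovsky and Val'skii [AV]; see also [St].

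The closest earlier result without continuity that we know of is Tumanov's theorem [T3, Theorem 6] on functions with entire extensions from the tangent lines of a real-analytic convex curve. There the extensions exist on both sides of each line, and Siciak's cross theorem [Si] applies directly. Our extensions are one-sided, and Theorem 1.1 shows that crossings alone no longer suffice. The new step is to use a tangency to continue each $f_s$ across $\gamma_s$, by means of a wedge whose aperture does not depend on any bound for $f$.

Lemma 3.1 below is a variant of the cross theorems of Hartogs, Siciak and Gonchar [Si, Go]. The moments in Section 6 come from an argument of Lewy [L], brought to this problem in [T2]. Their analysis by differential algebra replaces the Liouville theorem used in [T2, G3].

## 2. Crossings and the related problem in $\mathbb C^2$

In Sections 2–6 the family satisfies (i), and $f$ extends holomorphically from each $\gamma_t$. Put
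$$F(t,\zeta)=f_t(\varphi(t,\zeta)),\qquad N(t)=\max_{\overline\Delta}|F(t,\cdot)|.$$

A *simple crossing* of $\gamma_{s_0}$ and $\gamma_{t_0}$ is a point where the two curves meet transversely and which is a sliding point of neither. Near it the equation $Z(s,\sigma)=Z(t,\theta)$ defines real-analytic functions $\sigma(s,t)$, $\theta(s,t)$ with $\partial_t\sigma\ne0$ and $\partial_s\theta\ne0$. Each of the pairs $(s,t)$, $(s,\sigma)$, $(t,\theta)$ is a local coordinate system in the plane. For real $s,t$ we have
$$F(s,e^{i\sigma(s,t)})=F(t,e^{i\theta(s,t)}).\tag{2.1}$$
We extend $\sigma$ and $\theta$ holomorphically to a neighborhood of $(s_0,t_0)$ in $\mathbb C^2$. For real $s$, the left side of (2.1) is then holomorphic in $t$ on one side of the real axis, namely where $\operatorname{Im}\sigma>0$. Similarly, for real $t$, the right side is holomorphic in $s$ on one side of the real axis.

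Suppose that $\gamma_{s_0}$ touches $\gamma_{t_0}$ externally at a nonsliding point $Z(t_0,\theta_0)$ of $\gamma_{t_0}$. In the coordinates $(t,\theta)$ the curve $\gamma_{s_0}$ is a graph
$$t=\tau(\theta),\tag{2.2}$$
and $\tau$ has a local extremum at $\theta_0$. The function $\tau$ is not constant, since otherwise the two analytic curves, and their domains, would coincide. So $\tau'$ changes sign at $\theta_0$, and the nearby points of (2.2) are simple crossings of $\gamma_{s_0}$ with $\gamma_{\tau(\theta)}$. Since the two domains lie on opposite sides, $\sigma$ is a decreasing function of $\theta$ along (2.2), with nonzero derivative. In particular, every curve of the family has a simple crossing.

**LEMMA 2.1** *The set $G$ of points of $I$ near which $N$ is bounded is open and dense. The function $F$ is Borel measurable.*

**Proof.** Let $t_n\to t_0\in I$ and $N(t_n)\le M$. Let $H\in H^\infty(\Delta)$ be a weak* cluster point of the functions $F(t_n,\cdot)$. Take a simple crossing of $\gamma_{t_0}$ and a test function $\psi(\theta)$ supported near it. By (2.1),
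$$\int F(t_n,e^{i\theta})\psi(\theta)\,d\theta=\int F(s,e^{i\sigma(s,t_n)})\,\psi(\theta(s,t_n))\,|\partial_s\theta(s,t_n)|\,ds .$$
Each $F(s,\cdot)$ is continuous and the integrands are uniformly bounded. So the right side tends to the same expression with $t_0$ in place of $t_n$. Hence $H=F(t_0,\cdot)$ almost everywhere on an arc, and therefore on $\Delta$.

It follows that $\{N\le M\}$ is closed in $I$ and that $F$ is continuous on $\{N\le M\}\times\Delta$. The first fact and Baire's theorem show that $G$ is dense. The second gives measurability, by passing to radial limits. $\square$

## 3. Two lemmas in $\mathbb C^2$

Let $T$ be either an upper half-disc with open diameter $J$, or a disc with $J=bT$. Let $\omega(t)$ be the harmonic measure of $bT\setminus J$ at $t$. Thus $\omega=0$ for the disc. For the half-disc, $\omega(t)\le C\operatorname{Im}t$ on the concentric half-disc of half the radius.

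Let $U$ be a bounded simply connected domain and $V\Subset U$ a disc. Let $\xi$ map $U$ conformally onto $\Delta$, taking the center of $V$ to $0$, and put $\delta=1-|\xi|$. If $U\supset\Delta$, the Schwarz lemma gives
$$\delta(\zeta)\ge c\,(1-|\zeta|)\qquad(\zeta\in\Delta)\tag{3.1}$$
for some $c>0$.

**LEMMA 3.1** *Let $\Psi$ be bounded and continuous on $(T\cup J)\times V$ and holomorphic on $T\times V$. Suppose that $\Psi(t,\cdot)$ extends holomorphically to $U$ for each $t\in J$. Then there is a constant $A$ with the following properties.*

(a) *$\Psi$ extends holomorphically to $\{(t,\zeta)\in T\times U\colon A\omega(t)<\delta(\zeta)\}$.*

(b) *Let $t_1\in J$ and $\kappa>0$. Suppose that $|\Psi(t,\zeta)|\le C/\operatorname{dist}(\zeta,bU)$ for $t\in J$ near $t_1$. Then for $t\in T\cup J$ near $t_1$ the extension is continuous and $O(\delta^{-3})$ on the set*
$$A\omega(t)+\kappa\operatorname{dist}(t,J)\le\delta(\zeta)/2.$$

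*There is also a two-sided version.*

(c) *Let $\Psi$ be bounded and holomorphic on $\Delta\times V$, and let $\Psi(t,\cdot)$ extend holomorphically to $U$ for almost every $t\in(-1,1)$. Then, for some $A$, $\Psi$ extends holomorphically to $\{|t|<1/2,\ A|\operatorname{Im}t|<\delta(\zeta)\}$.*

The essential point is that $A$ does not depend on $t_1$, or on the constant $C$ in (b).

**Proof.** Expand $\Psi=\sum b_k(t)\xi^k$. The Cauchy estimates give $|b_k|\le e^{A(k+1)}$ for some $A>0$. On $J$ we have $\limsup|b_k|^{1/k}\le1$. By dominated convergence,
$$\varepsilon_k=\frac1{k+1}\int_J\log^+|b_k(x)|\,|dx|\to0 .$$
If $P$ is the Poisson kernel of $T$, then
$$\log|b_k(t)|\le(k+1)A\omega(t)+\int_JP(t,x)\log^+|b_k(x)|\,|dx|.\tag{3.2}$$
The last term is $o(k)$ uniformly on compact subsets of $T$. This proves (a).

In (b), the Koebe estimates give $\operatorname{dist}(\zeta,bU)\ge c\,\delta(\zeta)^2$. Hence $|b_k(x)|\le C(k+1)^2$ for $x\in J$ near $t_1$. For the remaining $x$, and for $t$ close to $t_1$, we have $P(t,x)\le C\operatorname{dist}(t,J)$. So (3.2) yields
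$$|b_k(t)|\le C(k+1)^2\exp\big[(k+1)\big(A\omega(t)+C\varepsilon_k\operatorname{dist}(t,J)\big)\big].$$
For all but finitely many $k$ we have $C\varepsilon_k\le\kappa$. On the set in (b) the terms of the series are therefore bounded by $C(k+1)^2e^{-k\delta/2}$, which proves (b).

For (c), apply (3.2) in both halves of $\Delta$. The subharmonic functions $(k+1)^{-1}\log|b_k|$ are bounded above. For nonreal $t$ with $|t|<1/2$, their upper limit is at most a constant times $|\operatorname{Im}t|$. By the mean value inequality and Hartogs' lemma, this bound holds up to $o(1)$ locally uniformly on $|t|<1/2$. $\square$

Let $\Gamma\subset\mathbb R^2$ be an open convex cone. A *wedge* at $x_0\in\mathbb R^2$ with cone $\Gamma$ is a set
$$\{x+iy\colon|x-x_0|<\rho,\ y\in\Gamma,\ |y|<\rho\}.$$
If $H$ is holomorphic on a wedge and $|H|\le C|y|^{-3}$, then $H(\cdot+iy)$ converges in the sense of distributions as $y\to0$ in $\Gamma$ [H, Theorem 3.1.15]. We call the limit the boundary value of $H$.

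**LEMMA 3.2** *Suppose that this boundary value is a bounded function $u$. Then $H$ is bounded on a smaller wedge at $x_0$ with the same cone.*

*Further, let $\Lambda(s,\sigma)$ be a local real-analytic diffeomorphism with $\Lambda(s_0,\sigma_0)=x_0$ and $\pm\partial_\sigma\Lambda(s_0,\sigma_0)\in\Gamma$. For real $s$ near $s_0$, the function $H(\Lambda(s,\cdot))$ is holomorphic on a fixed half-disc $|\sigma-\sigma_0|<\rho$, $\pm\operatorname{Im}\sigma>0$. For almost every such $s$, its boundary values on the diameter are $u(\Lambda(s,\cdot))$ almost everywhere.*

**Proof.** Convolve $H$ in $x$ with standard mollifiers. The resulting functions $H_n$ satisfy the same estimate as $H$ and are continuous up to $y=0$. Their boundary values are uniformly bounded and tend to $u$ almost everywhere.

Let $x$ be near $x_0$, and let $y\in\Gamma$ have a fixed small length. The function
$$\lambda\mapsto(1-\lambda^2)^3H_n(x+\lambda y)$$
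is bounded on the boundary of the upper half of $\Delta$, uniformly in $n,x,y$. Indeed, $|1-\lambda^2|=2\operatorname{Im}\lambda$ on the semicircle. The maximum principle, used at imaginary $\lambda$, bounds all $H_n$, and hence $H$, on a smaller wedge.

For real $s$ we have $\operatorname{Im}\Lambda=(\partial_\sigma\Lambda(s_0,\sigma_0)+o(1))\operatorname{Im}\sigma$, so $\Lambda$ maps the half-discs into this wedge. By Fubini's theorem, for almost every $s$ the boundary values of $H_n(\Lambda(s,\cdot))$ tend boundedly and almost everywhere to $u(\Lambda(s,\cdot))$. Now pass to the limit in the Poisson formula. $\square$

## 4. Proof of Theorem 1.3

Near a parameter $t_1\in G$ we shall extend $F$ to a wedge. The size of the wedge may shrink as $t_1$ approaches $I\setminus G$, but its aperture does not.

**LEMMA 4.1** *Let $t_0\in I$ and $\theta_0\in\mathbb R$. There are $\epsilon=\pm1$, $c>0$ and a neighborhood $W$ of $(t_0,\theta_0)$ in $\mathbb R^2$ with the following property. If $(t_1,\theta_1)\in W$ and $t_1\in G$, then $f\circ Z$ is the boundary value of a holomorphic function $H=O(|y|^{-3})$ on a wedge at $(t_1,\theta_1)$ with cone*
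$$\Gamma=\{0<\epsilon y_1<c\,y_2\}.$$

**Proof.** Take a simple crossing of $\gamma_{t_0}$ with some $\gamma_{s_0}$, and write $\zeta(s,t)=e^{i\theta(s,t)}$. Moving the crossing along $\gamma_{t_0}$, we may assume that $s_0\in G$ and $\zeta(s_0,t_0)\ne e^{i\theta_0}$. Let $\epsilon$ be the sign of $\partial_t\sigma$. By symmetry assume $\epsilon=1$.

Let $S\subset G$ be a small closed interval about $s_0$, oriented so that $\theta$ increases along it. Let $T$ be a small upper half-disc centered at $t_0$. For $t\in\overline T$ put
$$\Phi(t,\zeta)=\frac1{2\pi i}\int_S F(s,e^{i\sigma(s,t)})\,\frac{\partial_s\zeta(s,t)\,ds}{\zeta(s,t)-\zeta}.$$
The first factor is defined and bounded, since $\operatorname{Im}\sigma\ge0$ and $S\subset G$. So $\Phi$ is continuous as long as $\zeta$ is off the arc $a_t=\zeta(S,t)$, and it is holomorphic there for $t\in T$.

Choose a small disc $B$ centered at $\zeta(s_0,t_0)$ and a disc $V\Subset B\setminus\overline\Delta$. Put $U=\Delta\cup B$. After shrinking $T$, we have $\overline B\cap b\Delta\subset a_t$ for real $t$, and all the arcs $a_t$ stay away from $V$ and from $e^{i\theta_0}$.

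Put $\Psi=-\Phi$ on $\overline T\times V$. For real $t$, formula (2.1) and Cauchy's theorem give
$$\Psi(t,\zeta)=\frac1{2\pi i}\int_{b\Delta\setminus a_t}\frac{F(t,\zeta')\,d\zeta'}{\zeta'-\zeta}.$$
This function is holomorphic on $U$, it is bounded by $N(t)/\operatorname{dist}(\zeta,bU)$, and $\Phi+\Psi=F$ on $\Delta$.

Apply Lemma 3.1 with $\kappa=1$ and use (3.1). We get $c>0$, independent of $t_1$, such that
$$H(t,\theta)=(\Phi+\Psi)(t,e^{i\theta})$$
is continuous and $O((\operatorname{Im}\theta)^{-3})$ near $(t_1,\theta_1)$ on the set $0\le\operatorname{Im}t<c\operatorname{Im}\theta$, and is holomorphic in its interior. For real $t$ it equals $F(t,e^{i\theta})$. Letting first $\operatorname{Im}t$ and then $\operatorname{Im}\theta$ tend to zero, we see that its boundary value is $f\circ Z$. $\square$

**LEMMA 4.2** *For every $s_0\in I$ there is $\eta>0$ such that $F$ extends holomorphically to*
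$$\{(s,\zeta)\colon|s-s_0|<\eta,\ |\operatorname{Im}s|<\eta(1-|\zeta|)\}.$$

**Proof.** Let $Z(t_0,\theta_0)$ be a touching point provided by (i), and let $\tau$ be as in (2.2). Take $\epsilon,c,W$ from Lemma 4.1. The derivative $\tau'$ vanishes and changes sign at $\theta_0$, and $G$ is dense. So we can choose $\theta_1$ close to $\theta_0$ with
$$t_1=\tau(\theta_1)\in G,\qquad(t_1,\theta_1)\in W,\qquad0<\epsilon\tau'(\theta_1)<c.$$
The point $Z(t_1,\theta_1)=Z(s_0,\sigma_1)$ is a simple crossing. Let $\Lambda$ be the change of coordinates $(s,\sigma)\mapsto(t,\theta)$ there. Then $\partial_\sigma\Lambda(s_0,\sigma_1)$ is a negative multiple of $(\tau'(\theta_1),1)$. Hence
$$-\partial_\sigma\Lambda(s_0,\sigma_1)\in\Gamma .$$

By Lemma 3.2, for almost every real $s$ near $s_0$ the function $H(\Lambda(s,\sigma))$ has the boundary values $f(Z(s,\sigma))$ from the side $\operatorname{Im}\sigma<0$. The function $F(s,e^{i\sigma})$ has the same boundary values from the side $\operatorname{Im}\sigma>0$. Both are bounded, so each continues the other.

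Thus there is a disc $B$ centered at $e^{i\sigma_1}$ such that $F(s,\cdot)$ extends holomorphically to $U=\Delta\cup B$ for almost every $s$ near $s_0$. On a disc $V\Subset B\setminus\overline\Delta$ the extension is given by $H\circ\Lambda$. This function is bounded and holomorphic for $\zeta\in V$ and complex $s$ near $s_0$. Lemma 3.1(c) gives a function $\tilde F$, holomorphic where $s$ is near $s_0$ and $A|\operatorname{Im}s|<\delta(\zeta)$, which equals $F$ for almost every real $s$.

It remains to treat the other real $s$. Near the crossing, both $\tilde F(s,e^{i\sigma})$ and $f$ are continuous along each curve $\gamma_t$, and they agree on a dense subset of it. So they agree at all points near the crossing. Therefore $\tilde F(s,\cdot)=F(s,\cdot)$ on an arc of $b\Delta$, and hence on $\Delta$, for every real $s$ near $s_0$. Now use (3.1). $\square$

Since $(t,\zeta)\mapsto(t,\varphi(t,\zeta))$ is biholomorphic near $I\times\Delta$, Theorem 1.3 follows.

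## 5. Bounds up to the boundary

Lemma 4.2 gives no bound as $|\zeta|\to1$. We obtain such bounds over most curves of the family.

**LEMMA 5.1** *Let $Z(t_0,\theta_0)$ be a simple crossing of $\gamma_{t_0}$ with $\gamma_{s_0}$, where $s_0\in G$. Then $F$ is bounded near $(t_0,e^{i\theta_0})$ in $I\times\overline\Delta$.*

**Proof.** Translate the local coordinates $s,t$, and change their signs if necessary, so that $s_0=t_0=0$, $\partial_t\sigma>0$ and $\partial_s\theta>0$. Everything below takes place near the origin of $\mathbb C^2$.

Let $u_1$ and $u_2$ be the left and right sides of (2.1). By Lemma 4.2 there is $\kappa>0$ such that $u_1$ is holomorphic for $|\operatorname{Im}s|<\kappa\operatorname{Im}t$ and $u_2$ is holomorphic for $|\operatorname{Im}t|<\kappa\operatorname{Im}s$. For some $M\ge1$ we have $|u_1|\le M$ when $s$ is real and $\operatorname{Im}t\ge0$. We must bound $u_2$ for real $t$ and $\operatorname{Im}s\ge0$.

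We first join $u_1$ to $u_2$. For small $\rho$ and $\operatorname{Im}t\ge0$ put
$$\Phi(s,t)=\frac1{2\pi i}\int_{-\rho}^{\rho}\frac{u_1(s',t)\,ds'}{s'-s},$$
and let $\Psi$ be its restriction to $\operatorname{Im}s<0$. For real $t$ we may replace $u_1$ by $u_2$ and move the path to the upper semicircle. So $\Psi(\cdot,t)$ extends to $|s|<\rho$, and $\Phi-\Psi=u_2$ for $\operatorname{Im}s>0$. By Lemma 3.1, $\Psi$ is holomorphic for $|s|<\rho/2$ and small $t$ with $\operatorname{Im}t>0$. It is also continuous up to the real $t$ that correspond to points of $G$.

Consider $v=\Phi-\Psi$ on $\{\operatorname{Im}s>0,\ \operatorname{Im}t>0\}$. It has the boundary values $u_2$ at those real $t$. Hence $v=u_2$ on the convex set where both are defined. By the jump formula, $v$ continues across $\{\operatorname{Im}s=0,\ \operatorname{Im}t>0\}$ as $u_1$.

In the variables $s$ and $t'=t+\kappa s$ we have thus obtained a function $v$ holomorphic on a product of two upper half-discs. It is continuous up to $\operatorname{Im}s=0$, where $|v|\le M$. Let $\xi$ map the half-disc of $t'$ conformally onto $\Delta$, and expand
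$$v=\sum a_k(s)\,\xi(t')^k.$$
Then $|a_k|\le M$ for real $s$. On a slightly smaller closed half-disc, $|a_k|\le C_\mu e^{\mu k}$ for every $\mu>0$. By the two constants theorem,
$$|a_k(s)|\le M\,(C_\mu e^{\mu k})^{C\operatorname{Im}s},$$
with $C$ independent of $\mu$. For real $t$ we have $\operatorname{Im}t'=\kappa\operatorname{Im}s$, so $|\xi(t')|\le e^{-c\operatorname{Im}s}$ for some $c>0$. Taking $\mu=c/(2C)$ gives $|u_2(s,t)|\le C'/\operatorname{Im}s$, uniformly in real $t$.

Finally, $|u_2|\le M$ for real $s,t$. For small $\rho_1$, apply the maximum principle to $(s^2-\rho_1^2)\,u_2(s,t)$ on the upper half-disc of radius $\rho_1$. This gives the required bound. $\square$

We shall use the stratification of real-analytic sets into countably many connected analytic manifolds [BM]. It implies the following. If an analytic function has countable fibers on such a set, then the set is a countable union of points and of analytic arcs on which the function is nonconstant. Note also that an analytic function on an arc maps nowhere dense sets to meagre sets.

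**LEMMA 5.2** *Assume* (ii). *There is a set $E\subset I$ with meagre complement such that, for $a\in E$, the function $F$ is bounded near every point $(t,\zeta)\in I\times\overline\Delta$ with $\varphi(t,\zeta)\in\gamma_a$.*

**Proof.** Let $E$ consist of those $a\in G$ for which no sliding point of $\gamma_a$ lies on a curve $\gamma_t$ with $t\notin G$. Consider the analytic set of all $(a,\sigma,t,\theta)$ such that $Z(a,\sigma)=Z(t,\theta)$ is a sliding point of $\gamma_a$. By (ii), $t$ has countable fibers on it. On each of its arcs, the points with $t\notin G$ form a nowhere dense set. So $I\setminus E$ is meagre.

Let $a\in E$ and $z=\varphi(t,\zeta)\in\gamma_a$. The claim is clear if $t\in G$, and it follows from Lemma 4.2 if $|\zeta|<1$. So let $t\notin G$ and $|\zeta|=1$. Then $z$ is not a sliding point of $\gamma_a$, and therefore $f$ is bounded near $z$.

Moreover, $\gamma_t\ne\gamma_a$. Otherwise $\gamma_a$ would have no sliding points, $f$ would be bounded near $\gamma_t$, and $t$ would belong to $G$. Hence all points of $\gamma_t$ close to $z$, except possibly $z$, are simple crossings with curves $\gamma_s$, $s\in G$.

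Choose one such point on each side of $z$, and join the corresponding points of $b\Delta$ by a chord. By Lemmas 5.1 and 4.2, the functions $F(t',\cdot)$ with $t'$ near $t$ are uniformly bounded on this chord. They are also uniformly bounded on the short arc which it cuts off. The maximum principle finishes the proof. $\square$

## 6. Completion of the proof of Theorem 1.4

We show that $\partial_th\equiv0$. This suffices. Indeed, take a nonsliding point of $\gamma_{t_0}$ and a parameter $t_1$ close to $t_0$ for which this point lies in $D_{t_1}$. For $t$ close to $t_0$ we then have $f_t=f_{t_1}$ on the part of $\overline D_t$ near this point. So $f=f_{t_1}$ in a neighborhood of it.

Suppose, on the contrary, that $\partial_th\not\equiv0$. The set $\{(t,z)\colon t\in I,\ z\in D_t\}$ is connected, so $\partial_th$ does not vanish identically near any of its points. By (iii), fix $a<b$ in $E$ with $\overline D_a\cap\overline D_b=\emptyset$.

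The polar divisor of $g$ misses the boundary curves. It is therefore the zero divisor of a monic polynomial in $z$, of some degree $n\ge1$, with coefficients analytic in $t\in I$. No root is constant on an interval, since it would then belong to every $D_t$. So, except for finitely many $t\in[a,b]$, each pole is locally an analytic function $z(t)$ with $z'(t)\ne0$, and near it
$$g=(z-z(t))^{-\mu}\cdot(\text{a nonvanishing holomorphic function})\tag{6.1}$$
with $\mu\ge1$. Let $\Pi$ be the compact set traced by the poles for $a\le t\le b$.

Let $\Omega_0$ be the open set of points having a neighborhood on which the functions $f_t$, $a\le t\le b$, are uniformly bounded wherever they are defined. By Lemma 5.2 it contains all $\gamma_e$, $e\in E$. Put $\Omega_1=\Omega_0\setminus(\overline D_a\cup\overline D_b)$. For integers $k,l\ge1$ and $z\in\Omega_1\setminus\Pi$, define
$$m_{kl}(z)=\int_{\{t\in[a,b]\colon z\in D_t\}}h(t,z)^k\,\partial_t\big(g(t,z)^l\big)\,dt.$$

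**LEMMA 6.1** *Each $m_{kl}$ agrees almost everywhere with a holomorphic function on $\Omega_1\setminus\Pi$.*

**Proof.** The function $m_{kl}$ is locally bounded. Let $\psi$ be a test function on $\Omega_1\setminus\Pi$. By the theorems of Fubini and Stokes,
$$\iint m_{kl}\,\partial_{\bar z}\psi\;d\bar z\wedge dz=\int_a^bdt\int_{\gamma_t}\psi f^k\,\partial_t(g^l)\,dz .$$
Since $g(t,Z)=g_0(Z)$, we have $\partial_t(g^l)\,dt\wedge dZ=Z^*(dg_0^l\wedge dz)$. So the right side is the integral of $Z^*(\psi f^k\,dg_0^l\wedge dz)$ over the cylinder $[a,b]\times(\mathbb R/2\pi\mathbb Z)$.

By the area formula, this equals the integral over $\mathbb C$ of $\psi f^k\,dg_0^l\wedge dz$ multiplied by the local degree of $Z$. Up to sign, that degree is the difference of the winding numbers of $\gamma_a$ and $\gamma_b$. It vanishes on the support of $\psi$. $\square$

From now on $m_{kl}$ denotes this holomorphic function. We attach an integer to the whole collection of moments.

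Let $K$ be a differential field of characteristic zero. Say that a sequence $(y_k)_{k\ge0}$ in $K$ *has degree* $d$ if, in some differential extension of $K$, there is a finite representation
$$y_k=\sum_in_iA_i^kA_i'\quad(k\ge0),\qquad n_i\in\mathbb Z,\quad A_i'\ne0,\quad\sum_in_i=d.$$
Any two differential extensions of $K$ embed over $K$ in a third one: divide their tensor product by a maximal differential ideal, which is prime, and take the field of fractions. So having degree $d$ is unaffected by enlarging $K$, and degrees add when sequences are added.

The degree is unique when it exists. It is enough to check this for the zero sequence. After equal $A_i$ are combined, Vandermonde's determinant gives $n_iA_i'=0$, and so $n_i=0$ for every $i$.

We apply this to the formal power series
$$y_k(z,w)=-\frac1{2\pi i\,(k+1)}\sum_{l\ge1}m_{k+1,l}(z)\,w^{l-1}.$$
We regard them as elements of the field of formal Laurent series in $w$ over the meromorphic germs at $z$, with derivation $d/dw$. The meromorphic functions on a disc embed in the germs at each of its points. Hence the statement "$(y_k)$ has degree $d$ at $z$" is locally independent of $z\in\Omega_1\setminus\Pi$.

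**LEMMA 6.2** *Let a path in $\Omega_1$ cross $\Pi$ at a point $z_*$. Suppose that every pole passing through $z_*$ is of the form (6.1), with $z'\ne0$, and is transverse to the path. If $(y_k)$ has a degree before the crossing, then it has one afterwards. Each pole contributes $+\mu$ to the change of degree if its trajectory is crossed from right to left, and $-\mu$ otherwise.*

**Proof.** Let $z(t_*)=z_*$ be one of these finitely many poles, and let $t(z)$ be the local inverse of $z(t)$. In the integral defining $m_{kl}$, replace a short segment about $t_*$ by the upper or the lower semicircle. This is possible by Theorem 1.3. Do the same for the other poles through $z_*$.

The modified integrals are holomorphic on a disc about $z_*$ which does not depend on $k,l$. The proof of Lemma 6.1 still applies, since the curves corresponding to the removed segments miss this disc.

The left side of the trajectory is given by $\operatorname{Im}t(z)>0$. On passing from right to left, $m_{k+1,l}$ therefore differs from its analytic continuation by
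$$2\pi i\operatorname*{Res}_{t=t(z)}h^{k+1}\,\partial_t(g^l)\,dt .$$
Use $v=g^{-1/\mu}$ as a local coordinate in place of $t$, and expand $h$ in powers of $v$. Let $A_1,\dots,A_\mu$ be the series obtained by substituting for $v$ the $\mu$-th roots of $w$. The residue equals $-l$ times the coefficient of $w^l$ in $\sum_iA_i^{k+1}$. So $y_k$ changes by $\sum_iA_i^kA_i'$. Since $\partial_th\not\equiv0$, each $A_i'$ is nonzero. This change is a sequence of degree $\mu$. $\square$

It remains to choose a path. Let $X=\bigcup_{a\le t\le b}\overline D_t$.

All the curves $\gamma_e$, $e\in E$, lie in one component $\Omega_*$ of $\Omega_0$. Indeed, for each $s\in I$ a simple crossing of $\gamma_s$ provides a curve $\gamma_t$, $t\in E$, which meets all $\gamma_{s'}$ with $s'$ near $s$. Now use the density of $E$ and the connectedness of $I$.

The component $\Omega_*$ meets $bX$. Otherwise $bX$ would miss every $\gamma_e$, $e\in E$, including $\gamma_a$ and $\gamma_b$. It would then consist of sliding points of curves $\gamma_t$ with $t\notin E$. The pairs $(t,\theta)$ giving sliding points form an analytic set on which $t$ has finite fibers. So the real parts of the points of $bX$ would form a meagre subset of $\mathbb R$. But they fill an interval, because $X$ is compact and has interior points.

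Thus $\Omega_*$ contains points outside $X$. There all moments vanish, and $(y_k)$ has degree $0$. Join such a point to $\gamma_a\cup\gamma_b$ within $\Omega_*$, and stop shortly before the first contact. We obtain a path in $\Omega_1$ leading to a closed curve $\ell\subset\Omega_1$ which winds once around one of $\overline D_a$, $\overline D_b$ and not around the other. By Sard's theorem we may take the path and $\ell$ to be polygonal, with finitely many crossings of $\Pi$, all as in Lemma 6.2.

Then $(y_k)$ has a degree at the initial point of $\ell$. One circuit of $\ell$ changes this degree by the intersection number of $\ell$ with the trajectories of the poles, counted with multiplicities. All $n$ poles start in $D_a$ and end in $D_b$, so this number is $\pm n\ne0$. This contradicts the uniqueness of the degree, and Theorem 1.4 is proved.

## 7. Circles, quadrature domains and translates

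**Proof of Theorem 1.2.** Since $(c',r')\neq0$, each circle has at most two sliding points. At a simple zero of $|c(t)-c(s)|-r(t)-r(s)$ the circles $\gamma_s$ and $\gamma_t$ touch externally. The derivative of this function there is minus the normal velocity of $\gamma_t$ at the point of contact. This gives (i) and (iii).

If (ii) fails, then on some interval there is an analytic choice of a sliding point $e(t)$ of $\gamma_t$ lying on a fixed $\gamma_s$. The vector $e'(t)$ is tangent to both circles. If $e$ is constant, then $|e-c(t)|^2=r(t)^2$ on all of $I$, contrary to (iii). Otherwise
$$|c(t)-c(s)|^2=(r(t)\pm r(s))^2$$
on an interval, and hence on $I$. The plus sign fails at $t=s$. The minus sign excludes external tangency with $\gamma_s$. So (ii) holds, and Theorem 1.4 applies. $\square$

**Proof of Corollary 1.5.** In (a), let $\varphi^*(t,\zeta)=\overline{\varphi(\bar t,\bar\zeta)}$ and define $g(t,\varphi(t,\zeta))=\varphi^*(t,1/\zeta)$. This function is meromorphic and equals $\bar z$ on $\gamma_t$. It has a pole, because $\bar z$ does not extend holomorphically from $\gamma_t$.

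In (b), the sliding points are the highest and lowest points of the curves. So the family is a strip, and each of its closed domains is disjoint from another one. We obtain an integral by conformal welding.

Let $\gamma=bD$, and let $Y$ be the holomorphic extension of $\operatorname{Im}z|\gamma$ to a neighborhood of $\gamma$. It has simple critical points at the top and bottom of $\gamma$, and no others on $\gamma$. It maps the inner sides of the two remaining arcs to opposite sides of the real axis.

Identify the points of $\gamma$ of equal height. The quotient of $\overline D$ is a topological sphere. It becomes a Riemann surface when $Y$ is used as the coordinate along the seam. Let $q$ map it conformally onto the Riemann sphere, with the pole in $D$. Near $\gamma$ we have $q=\psi\circ Y$ with $\psi$ holomorphic. So $g(t,z)=q(z-t)$ is a meromorphic integral, with $g_0=\psi(\operatorname{Im}z)$. $\square$

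**Proof of Theorem 1.1.** The first statement is a special case of the second. In a strip with $|r'|<|c'|$ each circle has two sliding points, so no closed disc contains another. If no circle meets all the others, then each closed disc is disjoint from another one, and Theorem 1.4 applies.

Conversely, suppose that $\gamma_0$, say, meets all the other circles. An external tangency would occur at a nonsliding point, and some nearby circle would then miss $\gamma_0$. So each $\gamma_t$, $t\ne0$, crosses $\gamma_0$ at two points.

Apply a Möbius map which takes $\gamma_0$ to $\mathbb R\cup\{\infty\}$ and its sliding points to $0$ and $\infty$. For $t\ne0$ the set $\overline D_t$ becomes a bounded disc which misses $0$ and meets $\mathbb R$ in a segment $[p(t),q(t)]$. The ends of the segment are not sliding points of $\gamma_t$, so $p'$ and $q'$ do not vanish.

The normal velocity of $\gamma_0$ has opposite signs on the two half-axes. After reversing $t$ if necessary, the segments therefore exhaust $(0,\infty)$ as $t\searrow0$ and $(-\infty,0)$ as $t\nearrow0$. By monotonicity they are nested for $t>0$ and for $t<0$. So those with $t>0$ have a common point $m_+>0$, and those with $t<0$ have a common point $m_-<0$. The function
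$$\chi(z)=(z-m_+)(z-m_-)/z$$
satisfies $\chi(p(t))\le0\le\chi(q(t))$ for all $t\ne0$. With $y=\operatorname{Im}z$, put
$$f(z)=y\,\big(e^{-i\chi(z)/y}-1\big)\quad(y\ne0),\qquad f=0\ \text{ on }\mathbb R\cup\{\infty\}.\tag{7.1}$$

Fix $t\neq0$, and let $c$ and $r$ now be the center and radius of the transformed circle $\gamma_t$. On this circle $y$ equals
$$Y(z)=\frac1{2i}\Big(z-\bar c-\frac{r^2}{z-c}\Big).$$
The function $Y$ has simple zeros at $p,q$ and no other zeros. So $Y(e^{-i\chi/Y}-1)$ is holomorphic on $\overline D_t\setminus\{p,q\}$, the singularity at $c$ being removable.

On $\overline D_t$ we have $\operatorname{Im}Y\le0$ near $p$ and $\operatorname{Im}Y\ge0$ near $q$. Near $x=p$ or $x=q$, therefore,
$$\operatorname{Re}\frac{-i\chi}{Y}=-\chi(x)\frac{\operatorname{Im}Y}{|Y|^2}+O(1)\le C .$$
Hence the extension tends to $0$ at $p$ and $q$, and $f$ extends holomorphically from every $\gamma_t$.

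Finally,
$$|e^{-i\chi/y}|=\exp\big(1+|m_+m_-|/|z|^2\big)>1.$$
So $f$ vanishes exactly on $\gamma_0$, and it is not holomorphic on $\Omega$. $\square$

## 8. Proof of Theorem 1.6

It is enough to show that the extensions along two lines agree at a common point in $\mathbb B$. They then define a function on $\mathbb B$ which is holomorphic on each complex line, and Hartogs' theorem applies.

Automorphisms of $\mathbb B$ map slices by lines conformally onto such slices. So we may assume that the common point is $0$ and, restricting to the span of the two lines, that $n=2$. After a unitary change of coordinates both lines lie in the cone $|z_1|=|z_2|$.

On $b\Delta\times b\Delta$ put $u(\zeta,\eta)=f(\zeta/\sqrt2,\eta/\sqrt2)$. This function extends holomorphically in each variable separately. Also, for each $\lambda\in b\Delta$, the function $u(\zeta,\lambda\zeta)$ has a holomorphic extension $u_\lambda$. We must show that $u_\lambda(0)$ does not depend on $\lambda$.

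By separate continuity, $u$ is measurable, and its supremum in either variable is lower semicontinuous in the other. Baire's theorem gives closed arcs $\alpha,\beta$ such that $u$ is bounded on $\alpha\times b\Delta$ and on $b\Delta\times\beta$. We take $\alpha$ shorter than $\beta$. Using the extension of $u$ in $\eta$, put
$$\Phi(\zeta,\eta)=\frac1{2\pi i}\int_\alpha\frac{u(\zeta',\eta)\,d\zeta'}{\zeta'-\zeta}\qquad(\eta\in\overline\Delta,\ \zeta\notin\alpha).$$
Choose $B,V,U$ at an interior point of $\alpha$, and define $\Psi=-\Phi$ on $V$, as in the proof of Lemma 4.1. Apply Lemma 3.1, with $\eta$ in the role of $t$ and $T=\Delta$. It shows that $H=\Phi+\Psi$ is holomorphic on $\Delta^2$.

Fix $\lambda_0\in b\Delta$. Choose $\eta_1$ interior to $\beta$ with $\zeta_1=\eta_1/\lambda_0\notin\alpha$. Use Lemma 3.1(b) with small $\kappa$. Near $(\zeta_1,\eta_1)$, on the set $1-|\eta|\le2(1-|\zeta|)$, the function $H$ is $O((1-|\zeta|)^{-3})$. It is continuous up to $|\eta|=1$, where it equals the extension of $u(\cdot,\eta)$.

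In logarithmic coordinates, this set contains a wedge whose cone contains $(1,1)$, and the boundary value of $H$ on that wedge is $u$. By Lemma 3.2 the functions $H(\zeta,\lambda\zeta)$, for $\lambda$ near $\lambda_0$, are uniformly bounded near $\zeta_1$. For almost every such $\lambda$ they have the boundary values $u(\zeta,\lambda\zeta)$ on a fixed arc about $\zeta_1$.

Since $u$ is continuous in its second variable, bounded convergence gives the same boundary values for $\lambda=\lambda_0$. Hence $H(\zeta,\lambda_0\zeta)=u_{\lambda_0}(\zeta)$ on $\Delta$, and $u_{\lambda_0}(0)=H(0,0)$. $\square$

## 9. Remarks

The function (7.1) is continuous except at the two sliding points of $\gamma_0$. For unit circles it is therefore continuous on the open strip $|\operatorname{Im}z|<1$. So for $2<L\le4$, Tumanov's theorem [T2] depends on the behavior of $f$ at the edges of the strip. For $L>4$ no hypothesis of this kind is needed.

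Continuity along each single curve cannot be replaced by the existence of boundary values almost everywhere. The function $1/\operatorname{Im}z$ belongs to $H^p$ for all $p<1$ on every unit circle centered on the real axis.

Theorem 1.2 applies to the rotations about the origin of any circle whose closed disc misses the origin. For these families it removes the continuity assumption made in [G1].

Two questions are not settled here. We use real-analytic dependence on $t$ throughout, and we do not know whether Theorem 1.2 holds for smooth families; Tumanov [T3] raises the corresponding question for lines. Also, for families without a meromorphic integral we prove the regularity in Theorem 1.3, but not that $f$ is holomorphic.
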